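# Cylinder shears connect the origamis in each component of a stratum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix and Legrand-Duchesne conjectured that two square-tiled surfaces with the same profile are related by cylinder shears exactly when they lie in the same connected component of their stratum. We prove this for all strata of Abelian differentials and any number of squares. We also show that it fails for quadratic differentials.

## 1. Introduction

A *row* of a square-tiled surface is a cycle of horizontally adjacent squares, and a *column* is its vertical analogue. A *cylinder shear* cuts one row or column along its core curve and reglues it with a shift of one square. An *origami* is a connected square-tiled surface glued by translations. If it is encoded by permutations $(h,v)$, a shear multiplies one of them by a cycle of the other, or by the inverse of that cycle.

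Shears preserve the vertex degrees and the connected component of the stratum. Delecroix and Legrand-Duchesne [DL, Conjecture 1.4], extending [B+, Conjecture 4], conjectured that there are no other invariants. They proved this for the hyperelliptic components of Abelian strata. They also proved it for a family of genus-zero profiles, extending [CFZ]. To my knowledge these are the best previous results.

**Theorem A.** *Two origamis with the same number of squares are related by cylinder shears if and only if they lie in the same connected component of a stratum of Abelian differentials.*

**Theorem B.** *Let $p\ge7$ be prime and $N\ge1$. The surfaces with $2pN$ squares in the non-hyperelliptic component of $\mathcal Q(p-2,p-2,p-2,p-2)$ form at least $(p-3)/2$ shear classes.*

The proof of Theorem A follows the method of De Mourgues and Sportiello [DS] for Rauzy classes:

- moves on a small configuration lift to configurations containing it;
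- every class comes from a smaller one by surgery;
- "fusion" lemmas remove the descendants of hyperelliptic classes;
- two Arf sums track spin.

The switch used below is a form of the move in [F]. The new difficulty is that shears realize it directly only under an arithmetic condition on lengths.

From [KZ] we use that hyperelliptic components and spin parity are deformation invariants, and that every genus-two component is hyperelliptic. We also use that $\mathcal H(4)$ and $\mathcal H(2,2)$ each consist of an even hyperelliptic component and an odd component.

## 2. Blocks

### 2.1 Rows and words

All corners of squares count as vertices. A vertex of angle $2\pi(k+1)$ has *order* $k$. It is *regular* if $k=0$ and *singular* otherwise. Write $\sim$ for shear equivalence. Shearing all rows, or all columns, generates the action of $SL_2(\mathbb Z)$. Hence shears in any rational direction preserve $\sim$.

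Name the horizontal edges by letters. Let $\sigma_+$ and $\sigma_-$ send a letter to its successor along the top and the bottom of a row, respectively. Shearing a row, which we call *twisting*, does not change $\sigma_\pm$. If a column crosses $e_1,\dots,e_m$ in order, shearing it replaces both $\sigma_\pm$ by $\sigma_\pm\gamma$, where $\gamma=(e_1\cdots e_m)^{\pm1}$. A one-row origami is determined by $\sigma_\pm$ up to twisting.

The rows and horizontal edges form a connected Eulerian digraph. Any simple directed cycle in it can be made a column by twisting. Shearing that column *merges* the rows on the cycle into one. Thus every origami is equivalent to one with a single row.

### 2.2 Blocks and permutations

A *block* is an origami with an oriented saddle connection, its *root*, taken up to $SL_2(\mathbb Z)$. The underlying origami of a block $F$ is its *closure* $[F]$. Write $F\approx F'$ if the blocks are related by shears in cylinders that do not cross the root.

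Cut open along its root, a block can be inserted along any saddle connection of another origami. This is well defined up to shears parallel to the root. Cylinders avoiding the root survive insertion. So **an inserted block may always be replaced by an equivalent one**.

A *permutation* $F=(w;w')$ is a row with top word $w$, bottom word $w'$, and its vertical side, oriented upwards, as root. Two letters *cross* if their orders in $w$ and $w'$ differ. An *interval* is a set of letters consecutive in both words. It forms an inserted block. Inside a word, a capital letter denotes the appropriate word of an interval. Put
$$FG=(FG;FG),\quad F\ominus G=(FG;GF),\quad P(F)=(zF;Fz),\quad Q(F)=(Fz;zF).$$
The new letter $z$ is the *centre*. The indecomposable *factors* of a permutation under the product $FG$ are the components of its crossing graph.

Reversing the root gives $\bar F=(\operatorname{rev}w';\operatorname{rev}w)$. *Reflection* exchanges the two words. Both operations preserve $\approx$.

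The block $P(F)$ is a unit torus with $F$ inserted along a diagonal. Applying $SL_2(\mathbb Z)$ identifies it with the closed row $(eF;eF)$ rooted at $e$, oriented leftwards. Orienting $e$ rightwards gives $Q(F)\approx P(\bar F)$. Write
$$F\equiv F'\quad\text{if}\quad P(F)\approx P(F').$$
Rotating the cyclic words gives the re-rooting rule
$$[G\,P(F)]\sim[F\,P(\bar G)].\tag{1}$$

**Lemma 1.** *Every block is equivalent to a product of blocks $P(F_i)$, with each $F_i$ a permutation. An indecomposable permutation is equivalent to a single $P(F)$.*

*Proof.* Make the root horizontal and delete it from the digraph of rows. If the digraph stays strongly connected, merge all rows along cycles avoiding the root. The result is some $P(F)$.

Otherwise, since the digraph is Eulerian, the root and one parallel edge separate the surface. The block is then a product of smaller blocks, and we use induction. For a permutation, such an edge exists only if the permutation is decomposable. ∎

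The *staircases* are $I_p=P^p(\emptyset)=(a_1\cdots a_p;a_p\cdots a_1)$. Put $s=I_1$, $u=I_2$, $t=I_3$. An indecomposable permutation other than $s$ is *large*.

A *chain of length $j+1$* is a block equivalent to $P^j(s^k)$ with $j,k\ge1$. Since its closure is a torus, Lemma 1 gives
$$s^a\ominus s^b\approx P(s^{a+b-1}).\tag{2}$$

### 2.3 Folding, switching and rotating

An indecomposable interval is equivalent to some $Q(G)$. This is one square with $G$ inserted along its horizontal edge. *Folding* the interval means using this form. It then occupies a single letter of the row, and $G$ becomes a stack of other rows.

A column may pass through a folded letter. Write $G\approx P(G_1)\cdots P(G_d)$, and let $y_0,\dots,y_d$ be the edges through the stack. Multiplying $\sigma_\pm$ by $(y_0\cdots y_d)$ restores $Q(G)$, with centre $y_d$. The cycle of the column is $(y_0\cdots y_d)\gamma$, where $\gamma$ is the same cycle with $y_0,\dots,y_{d-1}$ omitted.

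So shearing the column amounts to unfolding as $Q(G)$ and applying $\gamma$, with the centre standing for the folded letter. The inverse shear does the same with the form $P(\bar G)$.

The *offset* of a letter in an $n$-letter permutation is the sum of its two positions minus $n+1$. Centres have offset $0$, and $\ominus$ preserves offsets. Two letters are *antipodal* if their offsets differ by $n+1$.

For pairwise non-crossing letters $x,y,z$, the *switch* $(x,y,z)$ changes both words by
$$w_0\,x\,w_1\,y\,w_2\,z\,w_3\longmapsto w_0\,x\,w_2\,z\,w_1\,y\,w_3.$$
Left ends of letters stay at their vertices. The right end of $x$ moves to the former right end of $y$.

**Lemma 2.** *Suppose that, after folding some intervals, two of $x,y,z$ are unfolded and antipodal. Suppose the third is unfolded or is the centre of a folded interval. Then the switch preserves $\equiv$.*

*Proof.* After twisting the row $(eF;eF)$, the antipodal letters form a column of two squares. Shearing it splits the row in two. The third letter joins these rows in one direction, and one of the antipodal letters joins them in the other. Merge along this cycle. The product of the two transpositions is the 3-cycle that gives the switch. ∎

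**Rotation rule.** This makes Lemma 1 explicit. Let $F$ be indecomposable, and let $\pi(i)$ be the bottom position of its $i$th top letter. Label the left side of the $i$th square by $i$, so that $1=n+1$ is the root. Turn the surface clockwise by a quarter turn.

- Each cycle $(i_1\cdots i_k)$ of $\pi$ becomes a row with top $i_1,\dots,i_k$ and bottom $i_1+1,\dots,i_k+1$.
- If the $i$th letter is a folded $Q(G)$, then $G$ appears after $i$ on top and after $i+1$ on the bottom.
- An interval $G$ with the same positions in both words may be omitted before numbering. The label of the edge where it sat is then replaced by $P(G)$.

Merge the rows, and read both words starting after the root. This gives a permutation $F^\circ$ with $F\approx Q(F^\circ)$.

For example, $R(G)=(a\,d\,c\,G\,b;\ c\,b\,a\,G\,d)$ gives rows $(1\,3;2\,4)$ and $(2\,4;3\,1)$. Merging along $(3\,2)$ shows
$$R(G)\approx Q(s\,P(G)\,s).\tag{3}$$
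The letters $d$ and $b$ of $R(G)$ have offset $1$.

### 2.4 Invariants

Cut a permutation open along its root. Its four corners are identified in one of two ways.

- It is *open*, of type $\mathrm{op}(a,b)$, if it has a top vertex of angle $2\pi a$ and a bottom vertex of angle $2\pi b$.
- It is *closed*, of type $\mathrm{cl}(a,b)$, if it has a left vertex of angle $(2a+1)\pi$ and a right vertex of angle $(2b+1)\pi$.

We call $a,b$ its *angles*. The *type* also includes the orders of all other vertices, called *interior*, including regular ones. Following corners gives
$$P:\ \mathrm{op}(a,b)\mapsto\mathrm{cl}(b,a),\qquad \mathrm{cl}(a,b)\mapsto\mathrm{op}(b+1,a+1).$$
Angles of open blocks add under products and under $\ominus$. An open factor adds the sum of its angles to the adjacent angle of a closed factor. The product $\mathrm{cl}(a,b)\,\mathrm{cl}(a',b')$ is $\mathrm{cl}(a,b')$, with a new interior vertex of order $b+a'$.

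Following [DS], let $\operatorname{cr}J$ count the crossings in a set $J$ of letters, and put
$$v(F)=(\alpha,\beta)=\Big(\sum_J(-1)^{|J|+\operatorname{cr}J},\ \sum_J(-1)^{\operatorname{cr}J}\Big).$$
This vector multiplies coordinatewise under products. Also $v(P(F))=(\alpha-\beta,\alpha+\beta)$, so $v(P^4(F))=-4v(F)$. In particular,
$$v(\emptyset)=(1,1),\quad v(s)=(0,2),\quad v(u)=(-2,2),\quad v(t)=(-4,0),\quad v(I_4)=(-4,-4).$$

The core curve of the row and the $n$ curves joining equal letters form a basis for the mod 2 homology of $[F]$ minus its vertices. In this basis, $S[F]=\alpha-\beta$ is the Gauss sum of the winding-number quadratic form. It vanishes if some vertex has odd order. Otherwise it is $\pm2^{n+1-g}$, with sign given by the spin parity [J, DS].

Apply this to $[F]$ and $[uF]$ if $F$ is open, and to $[sF]$ and $[tF]$ if $F$ is closed. We obtain:

- Type and $v$ are invariant under $\approx$ and $\equiv$.
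- If an interior vertex has odd order, then $v=0$. Otherwise $v\ne0$, and the type determines $v$ up to sign.
- An open block with odd angles has $\alpha=-\beta$.

Call an origami *hyperelliptic* if it is a torus or lies in a hyperelliptic component. A one-row origami of genus at least two is hyperelliptic exactly when, after joining letters across regular vertices, its two cyclic words are reverses of each other. Indeed, counting fixed points shows that the involution must preserve every horizontal saddle connection between singularities.

This gives a test. **Suppose three letters have the same cyclic order on top and bottom, and each of the three arcs between them reads differently on top and bottom. Then the origami is not hyperelliptic.** We call the three letters a *witness*. In particular:

**(NH)** If $F$ has at least three factors, two of them large, then $[F]$ is not hyperelliptic.

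In a hyperelliptic origami, a switch therefore only transfers regular vertices between saddle connections. Thus switches preserve both hyperellipticity and its negation.

## 3. Reduction

A *fork* is a product of two chains. A permutation is *reduced* if it is a fork or has one of the forms
$$s^k,\quad M,\quad sM,\quad Ms,\quad sMs\qquad(M\text{ large}).$$

**Proposition 3.** *Every $F$ is $\equiv$ to a reduced permutation. If $[F]$ is not hyperelliptic, the reduced permutation can be chosen with non-hyperelliptic closure. A fork is determined up to $\equiv$ by its size and its ordered pair of lengths.*

Applying this repeatedly, every large block is equivalent to $P^j(C)$ with $j\ge1$. Here the *core* $C$ is $s^k$, $sB$, $Bs$, $sBs$ or a fork, with $B$ large.

Such a block, unless it is a staircase, has a form containing an unfolded letter of offset $1$, and likewise of offset $-1$. For $C=s^k$, use $s^{k-1}\ominus s^2$ from (2). For two factors, fold one and take the centre of the other. For $sBs$, use (3).

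### 3.1 Four moves

Let $F=xM$ or $F=xMs$, where $x$ is one letter. Put $m=1$ in the first case and $m=2$ in the second. A letter of offset $m$ in $M$ is antipodal to $x$. The following switches replace $M$ by $M'$. Throughout, $Y,Z$ are staircases, possibly empty.

**(M1)** Let $M=Y\ominus(AB)\ominus Z$, with $A=(Gy;yG)$ and $B=(w_1gw_2;\,w_1'gw_2')$ indecomposable. The switch $(x,y,g)$ gives
$$M'=(w_1\,g\,Y\,G\,y\,w_2\,Z;\ G\,w_1'\,g\,Z\,y\,w_2'\,Y).$$
For $m=1$, take $g$ to be the centre of $B$ and fold $A$. For $m=2$, there are two options. Either $g$ has offset $1$ in $B$ and we fold $A$, or $g$ is the centre, $G$ is indecomposable, and we fold $G$. If $Y\ne\emptyset$ and $AB\ne ss$, the crossing graph of $M'$ is connected.

**(M2)** In the same setting take $A=(yG;Gy)$ and $B=(gH;Hg)$. If $m=1$ or $G$ is indecomposable, we obtain
$$M'=(G\,g\,Y\,y\,H\,Z;\ H\,g\,Z\,G\,y\,Y).$$
For $Z=\emptyset$ this is $(Q(G)Q(Y))\ominus H$.

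**(M3)** Let $m=1$ and $M=Y\ominus R(G)$ with $G\ne\emptyset$. The switches $(x,a,d)$ and $(x,c,b)$ give the indecomposable permutations
$$(d\,Y\,a\,c\,G\,b;\ G\,d\,c\,b\,a\,Y),\qquad(G\,b\,Y\,a\,d\,c;\ b\,c\,a\,G\,d\,Y).$$

**(M4)** Let $m=2$ and $M=Y\ominus(a\,G\,y\,g;\ a\,y\,G\,g)\ominus Z$, with $G,Y\ne\emptyset$. Fold $(Gy;yG)$. The switch $(x,y,g)$ gives the indecomposable permutation
$$(g\,Y\,a\,G\,y\,Z;\ G\,g\,Z\,a\,y\,Y).$$

### 3.2 Proof of Proposition 3

By induction on size, each large factor of $F=F_1\cdots F_n$ has the form $P^j(C)$. We show that if $F$ is not reduced, then $n$ can be decreased.

**Two factors.** Both are large. By symmetry, assume the second is not a chain. Write the first as $(xH;Hx)$. Since $x$ is its centre, (M1) or (M3) applies just as for $m=1$. Afterwards $H$ crosses $x$ and a letter of $M'$, so the result is indecomposable.

**At least three factors.** Consider a switch on a letter $x$ of $F_i$ and the centres $y,z$ of $F_j,F_l$, where $i<j<l$. Afterwards:

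- letters that crossed $x$ also cross $z$;
- letters that crossed $z$ also cross $y$;
- letters that crossed $y$ instead cross $z$ and all other factors between $F_i$ and $F_l$.

So $n$ decreases, unless $F_i=F_l=s$ and either $F_j=s$ or $l=i+2$. In choosing antipodal letters below, all unused factors are folded.

*Suppose $n$ is odd.* The centres of $F_i$ and $F_{i+(n+1)/2}$ are antipodal. Choose a pair containing a large factor. If only the middle factor is large, use it as the third factor. This decreases $n$ unless $F=sMs$.

*Suppose $n$ is even and some $F_i$ is not a staircase.* By symmetry take $i\le n/2$. A letter of offset $-1$ in $F_i$ is antipodal to the centre of $F_{i+n/2}$. Use any factor between them.

*Suppose $n$ is even and all factors are staircases.* Represent one large factor by two letters: its centre and the folded remainder. If $n\ge6$, two other factors are antipodal, and switching with this centre decreases $n$. If $n=4$ and $F_2$ is large, the pair $F_1,F_3$ is antipodal, and we succeed unless $F=sF_2ss$. Up to symmetry, two cases remain.

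*(a) $F=sAss$, with $A=Q(B)$.* Start instead from $s(s^2\ominus B)s$ and fold $B$ to $r$. The row is $(e\,a\,p\,q\,r\,b;\ e\,a\,r\,p\,q\,b)$. After twisting, $(a\,b\,q\,p)$ is a column. Its inverse shear gives rows $(e\,a\,q;\,r\,p\,b)$ and $(p\,r\,b;\,e\,a\,q)$. Merging along $(a\,p)$ gives $F$. So $F$ is equivalent to a product of three factors.

*(b) $F=AssB$, with $A$ large.* Write $A=P(Q(G))$ and $B=Q(H)$, and fold $Q(G),Q(H)$ to $y,c$. The row is $(e\,x\,y\,a\,b\,c;\ e\,y\,x\,a\,b\,c)$. After twisting, $(x\,c\,y\,b)$ is a column. Shearing it gives rows $(e\,x;\,a\,b)$ and $(a\,b\,y\,c;\,e\,y\,c\,x)$. Merging along $(x\,a)$ gives
$$(x\,b\,G\,y\,H\,c\,a;\ y\,c\,G\,x\,b\,a\,H),$$
which has at most two factors.

All these steps preserve non-hyperellipticity. This is known for switches. In (a), and in (b) with $H=\emptyset$, the initial closure is hyperelliptic. In (b) with $H\ne\emptyset$, the letters $x,y,c$ are a witness for the result.

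**Forks.** Suppose the second chain contains $P(s^k)$ with $k\ge2$. Write this as $s^{k-1}\ominus(yg;yg)$, and write the first chain as $(xH;Hx)$. The switch $(x,y,g)$ turns the first chain into $s^2\ominus H$ and removes one regular vertex from the second. By (2), the result is a fork with the same lengths. So all regular interior vertices of the chains can be moved into either one. ∎

**Corollary 4.** *A reduced permutation with hyperelliptic closure is, up to $\approx$, a fork or one of*
$$s^k,\quad A,\quad sA,\quad As,\quad sAs,\quad P(sA),\quad P(As),\quad P(sAs)\qquad(A\text{ a chain}).$$

*Proof.* Suppose $M=P^j(C)$ is not a chain. By (1) and (NH), $[GM]$ is non-hyperelliptic if $G\ne\emptyset$, if $j\ge2$, or if $C$ is a fork. In the remaining case $[M]=[sC]$, and the same observation applies to the large factor of $C$. ∎

## 4. Fusion

**Lemma 5.** *Let $E$ be a fork, $P(sA)$, $P(As)$ or $P(sAs)$, with $A$ a chain. If $[E]$ has genus at least four, then $P(E)\equiv P(E')$ for some $E'$ with non-hyperelliptic closure. Also, $P(E)\equiv P(E')$ for forks $E,E'$ of equal size and lengths $(2,4)$ and $(4,2)$.*

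*Proof.* The genus condition says that the lengths of the fork sum to at least $7$, or that $A$ has length at least $6$. The statement is invariant under reversal of the root. We may therefore use $Q$ in place of $P$, and treat one case from each reversed pair.

**Forks with a chain of length two, and $P(As)$.** Let $D=s^k$ and $Z=I_j$, with $k\ge1$ and $j\ge2$. Let $H=Q(H')$, where $H'$ is $\emptyset$ or $s$. Consider
$$W=P(H)\,P^j(sP(D))=(a\,H\,Z\,b\,c\,D;\ H\,a\,b\,D\,c\,Z).$$
Its second factor is also equivalent to $(Y\,D\,b\,c\,z;\ z\,b\,D\,c\,Y)$, where $Y=I_{j-1}$. Lemma 2 allows the switch $(a,b,c)$ in either form. Hence $W_1\equiv W\equiv W_2$, where
$$W_1=(a\,c\,H\,Z\,b\,D;\ H\,a\,D\,c\,b\,Z),\qquad W_2=(a\,c\,H\,Y\,D\,b\,z;\ H\,a\,D\,c\,z\,b\,Y).$$

Rotate $W_1$ with $H$ and $(Zb;bZ)$ folded. Rotate $W_2$ with $H,Y$ folded and $b$ omitted. For odd $k$ there is one row. For even $k$ there are two, which we merge along $(5\,4)$. In both cases,
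$$W_1^\circ=(2\,U\,Z\,V\,3\,H';\ U\,H'\,2\,3\,V\,Z),$$
$$W_2^\circ=(2\,U\,I_{j-2}\,u\,V\,3\,H';\ u\,U\,H'\,2\,3\,V\,I_{j-2}).$$
Here $U=(k+3,k+1,\dots)$ and $V=(k+4,k+2,\dots)$ end at $4$ or $5$, and read identically on top and bottom.

If $H'=\emptyset$, then $W_1^\circ$ is a fork of lengths $(2,j+2)$. For $j=2$, $W_2^\circ$ is a fork of lengths $(4,2)$. This proves the last assertion.

If $H'=s$, then $W_1^\circ$ is open, has top angle $1$ and bottom angle greater than $1$, and has hyperelliptic closure. By Corollary 4 it is equivalent to $P(As)$, with $A$ of length $j+3$.

For $j\ge3$, the letter $2$, a letter of $I_{j-2}$ and a letter of $u$ are a witness in $W_2^\circ$. Varying $k$ gives every number of regular vertices.

**Forks $AB$ of lengths $p\ge4$ and $q\ge3$.** Put the regular vertices in $A$. Write $A=P(Q(G))$ and $B=P(Q(H))$, with $G=Q(G')$, $H=Q(H')$ and $G'\ne\emptyset$.

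In $Q(AB)$, fold $Q(G),Q(H)$ to $x,y$. The row is $(e\,a\,x\,b\,y\,c;\ e\,c\,x\,a\,y\,b)$. After twisting, shear the column $(a\,c\,b)$. This gives rows
$$(e\,a;\,y\,b),\qquad(x\,b;\,e\,c),\qquad(y\,c;\,x\,a).$$
Merging along $(c\,x)$ and $(a\,y)$ gives $W=(a\,c\,b\,G\,x\,H\,y;\ c\,G\,a\,H\,b\,y\,x)$. With $G,H$ folded,
$$W^\circ=(3\,5\,7\,6\,H'\,4\,G'\,2;\ 7\,H'\,5\,G'\,3\,2\,4\,6).$$
The letters $5$ and $2$ and a letter of $G'$ are a witness.

**The block $P(sAs)$, with $A$ of length $q\ge6$.** Put $Y=I_{q-5}$, $D=s^k$ and $H=Q(D)$. With $H,Y$ folded, $a$ and $f$ are antipodal in
$$W_1=(a\,b\,H\,c\,d\,f\,g\,Y\,h;\ H\,a\,g\,c\,b\,h\,f\,Y\,d).$$
The switch $(a,c,f)$ gives
$$W_2=(a\,d\,f\,b\,H\,c\,g\,Y\,h;\ H\,a\,b\,h\,f\,g\,c\,Y\,d).$$
Rotate with $H$ folded, omitting $c$ and $Y$ from $W_1$, and $(cgY;gcY)$ from $W_2$:
$$W_1^\circ=(2\,u\,P(Y)\,5\,6\,3\,D;\ 6\,P(Y)\,u\,D\,2\,3\,5),$$
$$W_2^\circ=(2\,P(uY)\,4\,3\,5\,D;\ 5\,4\,P(uY)\,D\,2\,3).$$
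The first has type $\mathrm{op}(1,1)$ and hyperelliptic closure. By Corollary 4 it is equivalent to $P(sAs)$, with $A$ of length $q$. In the second, the letter $2$, a letter of $u$ and a letter of $Y$ are a witness. ∎

## 5. Classification of blocks

**Theorem 6.** *If $F,F'$ have the same type, the same vector $v$, and non-hyperelliptic closures, then $F\equiv F'$.*

We use induction on size. By Proposition 3, take $F,F'$ reduced. Their type determines which of the forms $M,sM,Ms,sMs$ they have.

### 5.1 The form $M$

Write $F\approx P(E)$ and $F'\approx P(E')$, with $E,E'$ reduced. These have the same type and vector. If $[E]$ is hyperelliptic, then $E$ has one of the forms in Lemma 5, because $[F]=[sE]$ is not hyperelliptic. The same holds for $E'$.

If $[E]$ has genus at least four, Lemma 5 makes both closures non-hyperelliptic, and induction applies.

In lower genus, the stratum and spin determine hyperellipticity. If both closures are non-hyperelliptic, induction applies. If both are hyperelliptic, the type determines $E$ in the list, apart from the forks $(2,4)$ and $(4,2)$. Lemma 5 identifies those.

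By symmetry, it remains to treat $F=xM$ and $F=xMs$. Keep the notation $m=1,2$, and write $M\asymp M'$ when the corresponding permutations are $\equiv$. All blocks $M$ below are large and are not chains. Let $K$ be the set of singular interior vertices of $F$.

### 5.2 The case $|K|=m-1$

Here $M$ has type $\mathrm{op}(a,b)$, with $a+b$ even and no singular interior vertex. Put $\delta(M)=(a-b)/2$. Let $u'$ denote a chain of length two.

**Lemma 7.** *Either $M\asymp M'$ with $\delta(M')=0$, or $M\asymp P^j(su')\asymp P^j(u's)$ with $j\in\{1,3\}$.*

*Proof.* We use induction on size. Write $M\approx P^j(C)$.

Suppose $C$ is a fork. If both lengths are even, then $\delta=0$. Otherwise exactly one length is odd, and $j$ is odd. Reflect if necessary so that the odd chain is second, and put the regular vertices in it. Then (M2), with $Z=\emptyset$, gives $\delta=0$.

Otherwise, up to reflection, $C=sB$ with $B$ open and $j$ odd. Let $c$ be the top angle of $B$. We claim that
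$$M\asymp M'\text{ with top angle }c+i,\qquad 0\le i\le (j-1)/2.\tag{4}$$
Use (M1) with $A=s$ and $|Z|=2i$. The top vertex of $M'$ is the top vertex of $Z$ joined to that of $B$.

This move is unavailable only if $m=2$ and $B=P(G)$ is a staircase. In that case apply (M2) to $Y\ominus(Bs)\ominus Z$, with $|Z|=2i+1$. The result $(G\,g\,Y\,y\,Z;\ g\,Z\,G\,y\,Y)$ is indecomposable. Its top vertex has angle $(2i+1)\pi+(2c-1)\pi$. This proves (4).

The largest $i$ gives $\delta(M')=\delta(B)-1$. If $B$ is a chain, then $\delta(B)=0$. Otherwise, induction applied to $sB$ lets us assume $\delta(B)\in\{0,1\}$. Thus we reach $|\delta|\le1$.

If $|\delta|=1$, the core is a fork, $su'$ or $u's$. Forks lead to $\delta=0$. From the other two cores, (4) and its reflection reverse the sign of $\delta$. So either we reach $\delta=0$, or the class contains both $P^j(su')$ and $P^j(u's)$.

For $j\ge7$, the induction hypothesis of Theorem 6 gives $P^j(su')\approx P^{j-4}(I_5u')$. This has a fork core.

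For $j=5$, take $i=1$ in (4), reaching $\delta=-2$. The result has a fork core or is $P^3(Bs)$, where the angles of $B$ sum to $4$. Now $\beta(M)$ is invariant, while
$$\beta(P^5(su))=-16,\qquad\beta(P^3(I_4s))=16.$$
Regular vertices only multiply these values by positive constants. So $B$ is not a chain. By induction, either sign of $\delta(B)=\pm1$ is available, and the reflection of (4) gives $\delta=0$. ∎

If $\delta(M)=0$, write $M\approx P(E)$ with $E$ reduced. Corollary 4 shows that $[E]$ is not hyperelliptic. Moreover, $v(F)=(0,2^m\beta(M))\ne0$ determines $v(E)$. By induction, all these $M$ with a given $v(F)$ are equivalent.

The two exceptions in Lemma 7 do not share their invariants with such an $M$. For $j=1$ there is no non-chain with $\delta=0$. For $j=3$ the only one is $P^2(uu')$, and $\beta(P^2(uu))=8=-\beta(P^3(su))$. This finishes the case.

### 5.3 The case $|K|\ge m$

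The *left vertex* is the right end of $x$. If $m=2$, the *right vertex* is the left end of the final $s$.

**Lemma 8.** *Any singular interior vertex $z$ of $M$ can be made the left vertex, without changing the right vertex. The same holds for the vertex between the factors of a two-factor core, if at least one factor is closed.*

*Proof.* Write $M\approx P^j(C)$. Applying the lemma inductively inside $P(C)$, or its reversed version, we may assume $z$ lies between two factors of $C$.

We may use either form $I_j\ominus C$ or $I_{j-1}\ominus\bar C\ominus s$. When $j=1$ in the second form, reflect before and after the move, so that $Y\ne\emptyset$.

If $C$ has two factors, apply (M1). For $m=2$, it is available when the second factor is not a staircase or the first is a large staircase. One of these holds for $C$ or $\bar C$.

If $C=sBs$ and $m=2$, use (M4), with $z$ on the right of the middle factor. If $m=1$, use (M3): the vertices between the factors of $C$ are the right ends of $a$ and $c$ in (3). ∎

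**Fixing the type of $M$.** Choose $z\in K$ of even order if possible, and otherwise of largest order. If $m=2$, also choose $z'\in K\setminus\{z\}$. If $m=2$ and $|K|=2$, require the order of $z$ to be at least that of $z'$.

Lemma 8 and its reversed version make $z$ the left vertex and $z'$ the right vertex. The only obstruction is that they may start in the opposite positions. If $|K|\ge3$, first move to a third vertex. If $|K|=2$ and the orders agree, nothing is needed. Otherwise $z$ lies between the two factors of the core. Make it the left vertex as well, and then move the right vertex to $z'$.

Thus $M\approx P(E)$, where $E$ is reduced and has a fixed type $\mathrm{op}(k',k)$, with $k$ the order of $z$. If $[E]$ has genus at most two, Corollary 4 leaves just one non-chain class. Assume from now on that its genus is at least three.

**Two relations.** For a large staircase $A$, (M2) gives
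$$P(A\,P^2(G))\asymp P((uA)\ominus G).\tag{5}$$
If $A$ and $G$ are open, both sides have the same type. The closure of $(uA)\ominus G$ is $[uAG]$.

Next apply (M1) to $u\ominus(Q(H)s)$, where $H=Q(G)$. This gives $M'=(g\,u\,H\,y;\ H\,g\,y\,u)$. Rotating with $u,H$ folded gives $M'^\circ=(2\,s\,4\,3\,G;\ 4\,G\,2\,3\,s)$. Therefore
$$P^2(P^2(G)\,s)\asymp P(E'),\qquad[E']\sim[G\,s\,P(s^2)].\tag{6}$$
The new left vertex is the one between $P^2(G)$ and $s$.

We also note that every type $\mathrm{op}(a,b)$ with $a,b\ge1$, $a+b$ even and only regular interior vertices has a large representative. Start from $P(s^i)$ and apply the operations $B\mapsto P(Bs)$, $P(sB)$ and $P^2(B)$.

**The case where $K$ is one vertex of order $1$.** Here $m=1$ and $M\approx P^2(sB)$, where the angles of $B$ sum to $k'-1\ge4$. Let $c$ be the top angle of $B$.

Applying (M1) to $u\ominus(sB)$ gives an open block with top angle $c$. Applying it to $s\ominus(\bar Bs)\ominus s$ gives one with top angle $c+1$. Each is equivalent to some $P(E')$ with $[E']\in\mathcal H(1,k'-2)$ and $v(E')=0$. By induction, it is determined by its top angle. Every $c$ from $1$ to $k'-2$ occurs, so all the classes are connected. We exclude this case below.

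**Making $[E]$ non-hyperelliptic.** If $k=1$, our choice of $z$ forces every vertex of $K$ to have order $1$. Together with the preceding exclusions, this rules out $E=P(sA)$ and $E=P(sAs)$ for chains $A$. Corollary 4 leaves two possibilities.

*$E$ is a fork with even lengths.* After reflection, the second length is at least $4$. Put the regular vertices there and apply (5). The new closure is non-hyperelliptic by (NH).

*$E=P(As)$, with $A=P^2(G)$ a chain of length $q\ge4$.* Apply (6). If $q$ is even, the left vertex is unchanged, and (NH) finishes the argument.

If $q$ is odd, then $q=2k-1$. The new left vertex has order $k-1$, and $z$ is interior to $E'$. By Lemma 8, $E'\approx P(Bs)$ with $z$ between $B$ and $s$. The block $B$ has type $\mathrm{cl}(k-2,k)$, so it is $P$ of an open block with unequal angles and no singular interior vertex. Such an open block, when reduced, is indecomposable. Hence $B\approx P^2(G_1)$, where $G_1$ has type $\mathrm{cl}(k-3,k-1)$ and so has a large factor. A second application of (6) returns the left vertex to $z$, with non-hyperelliptic closure by (NH).

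**Spin.** If all vertices of $K$ have even order, $v(F)$ determines $v(E)$. If $E$ has an interior vertex of odd order, then $v(E)=0$. In either case induction finishes the proof.

By our choice of vertices, the only remaining case has $k,k'$ odd and no singular interior vertex in $E$. Induction leaves at most two classes, distinguished by the spin of $[E]$. In genus three there is only one. In higher genus we connect the two as follows.

If $k,k'\ge3$, use (5) with $A=u$ and $G$ of type $\mathrm{op}(k'-2,k-2)$. Choose $G$ large if $k\ne k'$, and $G=u^{k-3}u'$ otherwise. The two closures are $[I_4G]$ and $[uuG]$. They are non-hyperelliptic and have opposite spin, because $v(I_4)=-v(uu)$.

If $k'=1$, then $k\ge7$. Use (6) with $G$ of type $\mathrm{op}(1,k-4)$. The two closures are non-hyperelliptic, and their values of $S$ are $-8\alpha(G)$ and $-8\beta(G)$. These are opposite.

This proves Theorem 6. ∎

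## 6. Proof of Theorem A

Necessity holds because a shear is a continuous deformation. The hyperelliptic case, including tori, is [DL, Theorem 1.6]. We show that the class of a non-hyperelliptic origami $X$ is determined by its vertex orders and, when defined, its spin.

Take $X$ with one row. Choosing any letter as root writes $X=[P(F)]=[sF]$. Call the root *good* if $[F]$ is not hyperelliptic. By Theorem 6, the type and vector of $F$ at a good root determine the class of $X$.

If all orders are even, the type and $S(X)=-2\beta(F)\ne0$ determine the vector. If $F$ has an interior vertex of odd order, the vector is zero. In these situations it suffices to find a good root of a prescribed type.

**There is a regular vertex.** After a half turn if necessary, choose a root with singular left end and regular right end. It is good, since $[F]$ differs from $X$ only by shortening a saddle connection. Reduce $F$ to $xM$. By Lemma 8, the right end of $x$ can be moved to any other singular vertex. Re-rooting at $x$ and making a half turn, we can therefore prescribe the singular end of the root.

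Assume from now on that there are no regular vertices.

**At least three vertices.** Choose a root joining distinct vertices, and write its block as $P^j(C)$. By Lemma 8, any third vertex $z$ can be placed between two factors of $C$.

If $C$ has two factors, their centres join $z$ to the two ends of the root. If $C=sBs$, the ends of the root have equal order, and one of the letters $s$ joins $z$ to one of them. Thus re-rooting reaches any prescribed pair of orders.

Choose the pair so as to leave a vertex of smallest odd order in the interior, or one of smallest order if all orders are even. Then $[F]$ has at least three zeros, or two of unequal order. So the root is good.

**Two vertices, of orders $k\ge k'$.** Choose a root joining them, and reduce $F$. If the root is not good, then $X=[sI_pI_q]$ up to a half turn, with $p$ even and $q\ge3$ odd. Re-root by (1) at the end of $I_q$. The new root still joins the two vertices. It is good by (NH), since $[F]$ now has factors $s,I_p,I_{q-1}$.

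If $k,k'$ are odd, we must also connect the two spins of $[F]$. For $(3,1)$ only odd spin is good. Otherwise, the following surfaces have two good roots, obtained from (1).

- If $k'\ge3$, take $X=[uGI_4]$ with $G$ large of type $\mathrm{op}(k-2,k'-2)$. The closures $[F]$ are $[sGI_4]$ and $[uGt]$. Their values of $S$ are $8\beta(G)$ and $8\alpha(G)$.
- If $k'=1$ and $k\ge5$, take $X=[sGt]$ with $G$ of type $\mathrm{op}(1,k-2)$. The closures are $[Gt]$ and $[sGu]$. Their values of $S$ are $-4\alpha(G)$ and $-4\beta(G)$.

In both cases $\alpha(G)=-\beta(G)\ne0$, as required.

**One vertex.** We seek a good root with $\delta(F)=0$. Call $[I_cI_pI_q]$, with $c$ odd and $p,q\ge2$ even, a *spider*. A half turn reverses its cyclic order, so we may assume $p\le q$.

Write $X\sim[P^j(C)]$. If $C$ is a fork, then $X$ is equivalent to a spider. Otherwise, up to a half turn, $X\sim[I_jsB]$ with $j$ even. By Lemma 7 we may assume $|\delta(B)|\le1$. Root at $s$, so that $F=BI_j$.

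If $\delta(F)=0$, the root is good or $X$ is a spider. If $|\delta(F)|=1$, the core of $P(F)$ is $su$, $us$ or a fork, so again $X$ is equivalent to a spider.

A spider with $c\ge3$ has the desired root, with $F=P^{c-1}(I_pI_q)$. For $c=1$, Theorem 6 gives
$$P^q(sI_p)\approx P^{q-4}(I_5I_p)\quad(q\ge6),\qquad P^4(sI_4)\approx P^2(tI_4).$$
These lead to spiders with $c\ge3$.

Only $[suu]$ and $[suI_4]$ remain. The first has genus three, where no root is good, so it represents the only class. The second has genus four and $S=16$. In genus four, a good root with $\delta=0$ reduces to $F=P^2(uu)$, giving $S(X)=-16$. So these two classes have different spin. ∎

## 7. Proof of Theorem B

We use square-tiled cyclic covers [FMZ]. It is known that some of them have a single cylinder in every periodic direction; see [AB] and the work of Matheus–Yoccoz and Apisa–Wright cited there.

Let $\Lambda\subset\mathbb Z^2$ have index $N$. The pillowcase
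$$\Pi_\Lambda=\mathbb R^2/\{z\mapsto\pm z+2\lambda:\lambda\in\Lambda\}$$
has $2N$ squares and four poles. For $a\in\mathbb F_p\setminus\{0,-1,-2\}$, take its cyclic cover of degree $p$ with monodromies
$$1,\quad1,\quad a,\quad-2-a$$
at the poles. This surface has $2pN$ squares and four zeros of order $p-2$.

The core curve of any row or column of $\Pi_\Lambda$ separates the poles into two pairs. No two of the monodromies sum to zero, so that row or column lifts to a single one. Every shear of the cover is therefore the lift of a shear of the pillowcase. The result is again a cyclic cover of a pillowcase, with the same multiset of monodromies.

The covering map is intrinsic. It is the developing map based at a zero, taken modulo sign and twice the lattice generated by the holonomies between zeros. Hence the multiset of monodromies, up to scaling, is an invariant of the shear class.

The only repeated value in our multiset is $1$. So different unordered pairs $\{a,-2-a\}$ give different classes. There are $(p-3)/2$ such pairs.

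Finally, suppose a hyperelliptic involution preserved the quadratic differential. It would commute with the deck group and could not fix a zero of odd order. It would therefore split the monodromies into two equal pairs, which is impossible. The genus is $p-1\ge6$, so by [L] the stratum has exactly one non-hyperelliptic component. All the classes above lie in it. ∎

## References

- [AB] M. Abdalla, G. Brown, *An infinite family of non-cyclic 1-cylinder pillowcase-tiled surfaces*, arXiv:2510.18255.
- [B+] M. Buchin, A. Lubiw, A. de Mesmay, S. Schleimer, F. Brunck, *Computation and reconfiguration in low-dimensional topological spaces*, Dagstuhl Reports 12(2) (2022).
- [CFZ] J. Cassaigne, S. Ferenczi, L. Zamboni, *Combinatorial trees arising in the study of interval exchange transformations*, European J. Combin. 32 (2011).
- [DL] V. Delecroix, C. Legrand-Duchesne, *Reconfiguration of square-tiled surfaces*, arXiv:2501.15978.
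- [DS] Q. De Mourgues, A. Sportiello, *A combinatorial approach to Rauzy-type dynamics I*, arXiv:1705.01641.
- [F] J. Fickenscher, *A combinatorial proof of the Kontsevich–Zorich–Boissy classification of Rauzy classes*, arXiv:1212.6742.
- [FMZ] G. Forni, C. Matheus, A. Zorich, *Square-tiled cyclic covers*, arXiv:1007.4275.
- [J] D. Johnson, *Spin structures and quadratic forms on surfaces*, J. London Math. Soc. 22 (1980).
- [KZ] M. Kontsevich, A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003).
- [L] E. Lanneau, *Connected components of the strata of the moduli spaces of quadratic differentials*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
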